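\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsfonts}
\usepackage{amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newcommand{\mean}{\mathfrak{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}

\title{Metric properties of the capacity of classical and quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity $C(P,Q)$ of the binary-input channel with output distributions $P$ and $Q$, also called their \textit{minmax divergence}, is a symmetric measure of dissimilarity. Chen, Chen and Rao proved that $C^{1/e}$ is a metric. Akopyan, Edelsbrunner, Virk and Wagner proved that $\sqrt{C}$ is a metric in dimension one and left the general case open. I prove that $\sqrt{C}$ is a metric on every alphabet, and the exponent $1/2$ is optimal. The tool is a triangle inequality for a weighted marginal perspective function, in which the intermediate point carries a power mean of the two outer weights. It also gives a criterion, the same in every dimension, for all smooth separable Bregman divergences. The main result extends the triangle inequality to any number of inputs and to the quantum case: the square root of the Holevo capacity is subadditive on sets of states whose convex hulls meet. Analogous inequalities hold for the entanglement-assisted capacity and for the R\'enyi capacities.
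\end{abstract}

\section{Introduction}
\IEEEPARstart{L}{et} $P=(p_i)$ and $Q=(q_i)$ be probability vectors on a finite set, and let
\begin{equation}
D(P\|Q):=\sum_i p_i\ln\frac{p_i}{q_i}
\end{equation}
be their Kullback-Leibler divergence. There are two natural ways to symmetrize $D$ by minimizing over a third distribution $M$. Minimizing the average gives the Jensen-Shannon divergence
\begin{equation}
\mathrm{JS}(P,Q):=\min_M \tfrac12\big(D(P\|M)+D(Q\|M)\big),
\end{equation}
while minimizing the maximum gives the \textit{minmax divergence}
\begin{equation}\label{eq:minmax}
C(P,Q):=\min_M \max\big\{D(P\|M),D(Q\|M)\big\}.
\end{equation}
By the redundancy-capacity theorem \cite{CT}, $C(P,Q)$ is the Shannon capacity of the channel with rows $P$ and $Q$. It is also the minimax redundancy of a code that has to serve both sources.

The metric properties of the first quantity are well understood. Endres and Schindelin \cite{ES} and \"Osterreicher and Vajda \cite{OV} showed that $\sqrt{\mathrm{JS}}$ is a metric, and Chen, Chen and Rao \cite{CCR1} characterized the Bregman divergences on the line with the same property. For matrices, the corresponding theorem is due to Sra \cite{Sra1} for the log-determinant, and to Virosztek \cite{Vir} and Sra \cite{Sra2} for the von Neumann entropy. Zhang \cite{Zhang} has recently extended these results to tracial $C^*$-algebras.

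Less is known about the second quantity. Chen, Chen and Rao \cite{CCR2} studied the min-max construction for Bregman divergences and proved that $C^{1/e}$ is a metric. Akopyan, Edelsbrunner, Virk and Wagner \cite{AEVW} found tight bounds for the ratio $C/\mathrm{JS}$, proved that $\sqrt{C}$ is a metric in the one-dimensional case, and left the general case open. The obstacle is that $\mathrm{JS}$ is a sum over the letters of the alphabet, whereas $C$ is not. The optimal input distribution couples all the letters, and it is different on the three sides of a triangle.

In this paper I solve the problem:
\begin{equation}\label{eq:intro-triangle}
\sqrt{C(P,R)}\leq \sqrt{C(P,Q)}+\sqrt{C(Q,R)}
\end{equation}
holds on every alphabet, and no exponent larger than $\frac12$ is possible.

The restriction to two inputs turns out to be unnecessary. Let $C(\cA)$ be the capacity of the channel whose output distributions form the set $\cA$. The main theorem states that
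\begin{equation}\label{eq:intro-union}
\sqrt{C(\cA\cup\cB)}\leq\sqrt{C(\cA)}+\sqrt{C(\cB)}\qquad\text{whenever }\conv\cA\cap\conv\cB\neq\emptyset,
\end{equation}
and that the same is true for sets of quantum states, with $C$ the Holevo capacity. Thus $\sqrt C$ is a \textit{diversity} in the sense of Bryant and Tupper \cite{BT}. The familiar sum-channel bound $e^{C(\cA\cup\cB)}\leq e^{C(\cA)}+e^{C(\cB)}$ never gives less than $\ln 2$, while \eqref{eq:intro-union} remains informative for arbitrarily noisy channels. I prove similar inequalities for the entanglement-assisted capacity and for the R\'enyi capacities of order $\gamma>1$. After a normalization they hold for all orders $\gamma\geq\frac12$, and they fail for $\gamma<\frac12$.

I also determine which separable Bregman divergences can replace $D$. For a smooth function $f$ with $f''>0$, the analogues of \eqref{eq:intro-triangle} and \eqref{eq:intro-union} hold in every dimension if and only if $(f'')^{-1/3}$ is concave.

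The method comes from De Ponti's study \cite{DP} of the \textit{marginal perspective function} of Liero, Mielke and Savar\'e \cite{LMS}. That function is obtained by minimizing a sum of two divergences over a common argument. De Ponti proves triangle inequalities for it by using homogeneity and power means, by removing the square roots through
\begin{equation}\label{eq:split}
\big(\sqrt{u}+\sqrt{v}\big)^2=\inf\Big\{\frac{u}{\alpha}+\frac{v}{\beta}:\ \alpha,\beta>0,\ \alpha+\beta=1\Big\},
\end{equation}
and, following Kafka, \"Osterreicher and Vincze \cite{KOV}, by comparing with an extremal divergence. Here I treat the input probabilities as masses attached to the two arguments of a marginal perspective function. The new point is that the middle vertex of a triangle can be given a mass which depends only on the other two masses and on $\alpha$. The resulting inequality is linear in the entropy, so it can be summed over letters and integrated over spectral shifts. The use of such shifts to pass from the log-determinant to the von Neumann entropy is taken from \cite{Vir}, \cite{Sra2}.

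The plan is the following.

Section II collects the basic facts on Jensen gaps and capacities, and Section III contains an identity for weighted power means.

In Section IV, I introduce the weighted marginal perspective function, list some examples, and derive \eqref{eq:intro-union} from a weighted triangle inequality.

Section V deals with separable generators. It contains the criterion above and the proof of \eqref{eq:intro-triangle}.

Section VI recalls the capacities of quantum channels. The last section shows which exponents and orders must be excluded, and then proves the main theorem.

Throughout, logarithms are natural, and $\alpha,\beta$ denote positive numbers with $\alpha+\beta=1$. Alphabets and Hilbert spaces are finite or finite-dimensional unless otherwise stated.

\section{Generators and capacities}

A \textit{generator} is a convex function $\Phi:K\to\mathbb{R}$, where $K$ is a convex subset of a finite-dimensional real vector space. An \textit{ensemble} in $\cA\subset K$ is a finite family $\cE=(\pi_i,x_i)$ of points $x_i\in\cA$ with positive weights $\pi_i$ of total mass one. Its barycentre and its \textit{Jensen gap} are
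\begin{equation}
\bar x:=\sum_i\pi_ix_i,\qquad J(\cE):=\sum_i\pi_i\Phi(x_i)-\Phi(\bar x)\geq0 .
\end{equation}
The \textit{capacity} of $\cA$ is
\begin{equation}
C_\Phi(\cA):=\sup\{J(\cE):\ \cE\text{ is an ensemble in }\cA\},
\end{equation}
and $C_\Phi(x,z):=C_\Phi(\{x,z\})$. If $\Phi$ is strictly convex, then $C_\Phi(x,z)>0$ for $x\neq z$.

Suppose that $\cE$ is the mixture, with weights $\lambda_j$, of ensembles $\cE_j$ with barycentres $\bar x_j$. Directly from the definition,
\begin{equation}\label{eq:grouping}
J(\cE)=J\big((\lambda_j,\bar x_j)\big)+\sum_j\lambda_jJ(\cE_j).
\end{equation}
Every ensemble in $\conv\cA$ has the form $(\lambda_j,\bar x_j)$ for some ensembles $\cE_j$ in $\cA$. Hence
\begin{equation}\label{eq:hull}
C_\Phi(\conv\cA)=C_\Phi(\cA).
\end{equation}

When $K$ is open and $\Phi$ is differentiable, the Bregman divergence
\[
D_\Phi(x,m):=\Phi(x)-\Phi(m)-\langle\nabla\Phi(m),x-m\rangle
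\]
is non-negative and satisfies
\begin{equation}\label{eq:compensation}
\sum_i\pi_iD_\Phi(x_i,m)=J(\cE)+D_\Phi(\bar x,m).
\end{equation}
It follows that
\begin{equation}
C_\Phi(x,z)=\min_{m\in K}\max\big\{D_\Phi(x,m),D_\Phi(z,m)\big\}.
\end{equation}
Indeed, \eqref{eq:compensation} gives the inequality $\leq$. For the converse, take $\lambda\in(0,1)$ maximizing the gap with weights $\lambda,1-\lambda$. At $m=\lambda x+(1-\lambda)z$ the derivative of the gap in $\lambda$ is $D_\Phi(x,m)-D_\Phi(z,m)$, so both divergences equal the gap.

As in \cite{DP}, the power-like entropy $U_p$ is defined on $(0,+\infty)$ by
\begin{equation}
U_p''(s)=s^{p-2},\qquad U_p(1)=U_p'(1)=0.
\end{equation}
Up to affine terms, $U_1(s)$ is $s\ln s$, $U_0(s)$ is $-\ln s$, and $U_p(s)$ is $s^p/(p(p-1))$ for the other values of $p$. For $p>0$ it extends continuously to $s=0$.

\section{Weighted power means}

For $a,b>0$ and $p\neq0$ put
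\begin{equation}
\mean_p(a,b):=\big(\beta a^p+\alpha b^p\big)^{\frac1p}.
\end{equation}
Note that $\beta$ is the weight of $a$. These means increase with $p$, so that
\begin{equation}\label{eq:means}
\mean_{-1}(a,b)\leq\mean_1(a,b)\leq\mean_2(a,b).
\end{equation}
The mean of order two is singled out by the following identity.

\begin{lemma}\label{lem:mean}
Fix $a,b>0$, let $c=\mean_2(a,b)$ and set
\begin{equation}
\tilde\alpha:=\alpha\,\frac{a+b}{a+c},\qquad\tilde\beta:=\beta\,\frac{a+b}{b+c}.
\end{equation}
Then $\tilde\alpha+\tilde\beta=1$, and $\tilde\alpha$ takes every value in $(0,1)$ as $\alpha$ varies in $(0,1)$.
\end{lemma}
\begin{proof}
Since $ab+c^2=(a+b)(\beta a+\alpha b)$, we have
\[
(a+c)(b+c)=(a+b)(\beta a+\alpha b+c)=(a+b)\big(\alpha(b+c)+\beta(a+c)\big),
\]
which is the first claim. The second follows by continuity, because $\tilde\alpha\to0$ as $\alpha\to0$ and $\tilde\beta\to0$ as $\alpha\to1$.
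\end{proof}

\section{Weighted marginal perspective function}

Given a generator $\Phi$, points $x,z\in K$ and masses $a,b>0$, define
\begin{equation}
H_{a,b}(x,z):=a\Phi(x)+b\Phi(z)-(a+b)\Phi\Big(\frac{ax+bz}{a+b}\Big).
\end{equation}
This function is $1$-homogeneous in $(a,b)$, and $C_\Phi(x,z)$ is its supremum over $a+b=1$. In the differentiable case \eqref{eq:compensation} gives
\begin{equation}\label{eq:Hmin}
H_{a,b}(x,z)=\min_{m\in K}\ aD_\Phi(x,m)+bD_\Phi(z,m).
\end{equation}
For $\Phi=U_1$ and $a=b=1$, this is the marginal perspective function that \cite{DP} associates with the entropy $U_0$.

I call $\Phi$ \textit{triangular} if
\begin{equation}\label{eq:star}
H_{a,b}(x,z)\leq\frac{H_{a,c}(x,y)}{\alpha}+\frac{H_{c,b}(y,z)}{\beta},\qquad c=\mean_2(a,b),
\end{equation}
for all $x,y,z\in K$, all $a,b>0$ and all $\alpha,\beta$.

The inequality \eqref{eq:star} is linear in $\Phi$, and $c$ does not depend on the points. Therefore triangularity is preserved by non-negative linear combinations, by convergent integrals against positive measures, by the addition of an affine function, and by composition with an affine map. It also passes to boundary points where $\Phi$ extends continuously.

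\subsection{Examples}

\begin{example}[Quadratic generator]\label{ex:quadratic}
For $\Phi(x)=\frac12|x|^2$ on a Euclidean space,
\begin{equation}
2H_{a,b}(x,z)=\frac{|x-z|^2}{1/a+1/b}.
\end{equation}
By the Cauchy-Schwarz inequality, twice the right-hand side of \eqref{eq:star} is at least $|x-z|^2/(\alpha/a+\beta/b+1/c)$. By \eqref{eq:means}, $1/c\leq\beta/a+\alpha/b$. Hence $\Phi$ is triangular.
\end{example}

\begin{example}[Shannon entropy]
For $\Phi(P)=\sum_iU_1(p_i)$ on the probability simplex, the Jensen gap is the mutual information between the index of the ensemble and the output letter. So $C_\Phi$ is the Shannon capacity, and $C_\Phi(P,Q)$ is \eqref{eq:minmax}.
\end{example}

\begin{example}[Reciprocal generator]
For $\Phi(s)=1/s$ on $(0,+\infty)$ one finds
\begin{equation}
C_\Phi(x,z)=\big(x^{-1/2}-z^{-1/2}\big)^2.
\end{equation}
The triangle inequality for $\sqrt{C_\Phi}$ is thus an equality whenever $x\leq y\leq z$. This generator will play the role that the Matusita divergences have in \cite{DP}.
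\end{example}

\begin{example}[Exponential families]\label{ex:chernoff}
If $\Phi$ is the cumulant function of an exponential family $(p_\theta)$, then
\begin{equation}
C_\Phi(\theta,\theta')=\max_{0\leq\lambda\leq1}\ -\ln\int p_\theta^{\lambda}\,p_{\theta'}^{1-\lambda}
\end{equation}
is the Chernoff information \cite{Nielsen}. Centred Gaussian laws correspond to $\Phi=-\frac12\ln\det$, evaluated at the inverse covariance matrix.
\end{example}

\subsection{Capacity and triangle inequality}

The next lemma turns \eqref{eq:star} into a bound on capacities. The terms $e,e'$ will account for the information carried inside each of two groups of inputs.

\begin{lemma}\label{lem:transfer}
Let $\Phi$ be triangular, $x,y,z\in K$, $a,b>0$ and $e,e',C_1,C_2\geq0$. Suppose that, for every $c>0$,
\begin{equation}
H_{a,c}(x,y)+ae\leq(a+c)C_1,\qquad H_{c,b}(y,z)+be'\leq(c+b)C_2.
\end{equation}
Then
\begin{equation}
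H_{a,b}(x,z)+ae+be'\leq(a+b)\big(\sqrt{C_1}+\sqrt{C_2}\big)^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $c=\mean_2(a,b)$. By \eqref{eq:star} and $\alpha,\beta<1$, the left-hand side is at most
\[
\frac{H_{a,c}(x,y)+ae}{\alpha}+\frac{H_{c,b}(y,z)+be'}{\beta}
\leq\frac{(a+c)C_1}{\alpha}+\frac{(c+b)C_2}{\beta}
=(a+b)\Big(\frac{C_1}{\tilde\alpha}+\frac{C_2}{\tilde\beta}\Big).
\]
Now take the infimum over $\alpha$, using Lemma \ref{lem:mean} and \eqref{eq:split}.
\end{proof}

\begin{theorem}\label{th:union}
Let $\Phi$ be triangular and let $\cA,\cB\subset K$ satisfy $\conv\cA\cap\conv\cB\neq\emptyset$. Then
\begin{equation}\label{eq:union}
\sqrt{C_\Phi(\cA\cup\cB)}\leq\sqrt{C_\Phi(\cA)}+\sqrt{C_\Phi(\cB)}.
\end{equation}
If $\Phi$ is also strictly convex, then $\sqrt{C_\Phi(x,z)}$ is a metric on $K$.
\end{theorem}
\begin{proof}
We may assume that $C_1:=C_\Phi(\cA)$ and $C_2:=C_\Phi(\cB)$ are finite. Fix $y\in\conv\cA\cap\conv\cB$, and let $\cE$ be an ensemble in $\cA\cup\cB$. If $\cE$ lies in one of the two sets, its gap is at most $\max\{C_1,C_2\}$.

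Otherwise $\cE$ is a mixture, with weights $a+b=1$, of an ensemble $\cE_1$ in $\cA$ and an ensemble $\cE_2$ in $\cB$. Let $x,z$ be their barycentres and $e,e'$ their gaps. By \eqref{eq:grouping},
\[
J(\cE)=H_{a,b}(x,z)+ae+be'.
\]
For $c>0$, mix $\cE_1$ with the single point $y$ in the proportions $a:c$. The result is an ensemble in $\conv\cA$ with gap $(H_{a,c}(x,y)+ae)/(a+c)$. This is at most $C_1$ by \eqref{eq:hull}. The same argument applies to $\cE_2$, and Lemma \ref{lem:transfer} gives $J(\cE)\leq(\sqrt{C_1}+\sqrt{C_2})^2$.

For the last statement take $\cA=\{x,y\}$ and $\cB=\{y,z\}$, and note that $C_\Phi(x,z)\leq C_\Phi(\cA\cup\cB)$.
\end{proof}

\section{Separable generators}

In this section $I$ is an open interval and $\Phi(x)=\sum_{i=1}^nf(x_i)$ on $I^n$.

\begin{theorem}\label{th:separable}
Let $f\in\mathcal{C}^4(I)$ with $f''>0$. The following are equivalent:
\begin{enumerate}
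\item[(i)] $\sqrt{C_f}$ is a metric on $I$;
\item[(ii)] $3f''f''''\geq4(f''')^2$, that is, $(f'')^{-1/3}$ is concave;
\item[(iii)] $f$ is triangular;
\item[(iv)] for every $n$, $\sqrt{C_\Phi}$ is a metric on $I^n$, and \eqref{eq:union} holds for all subsets of $I^n$ whose convex hulls meet.
\end{enumerate}
\end{theorem}

The min-max construction on the line goes back to \cite{CCR2}, and I claim no priority for the one-dimensional condition. The point of the theorem is that nothing more is needed in higher dimension or for larger sets. I begin with the extremal case.

\begin{lemma}\label{lem:reciprocal}
The generator $s\mapsto1/s$ is triangular on $(0,+\infty)$.
\end{lemma}
\begin{proof}
The Bregman divergence of $x$ from the point $1/w$ is
\[
d(x,w):=\frac1x-2w+xw^2 .
\]
Let $1/w_1$ and $1/w_2$ be the minimizers in \eqref{eq:Hmin} for $H_{a,c}(x,y)$ and $H_{c,b}(y,z)$. Put
\[
E:=\beta w_1+\alpha w_2,\qquad N:=\sqrt{\beta w_1^2+\alpha w_2^2}\geq E,\qquad w:=\frac{w_1w_2}{N}.
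\]
Then $w_1^2-\alpha w^2=\beta w_1^4/N^2$ and $w_2^2-\beta w^2=\alpha w_2^4/N^2$. The inequality between the arithmetic and geometric means gives
\begin{align*}
d(x,w_1)-\alpha d(x,w)&=\beta\Big(\frac1x+\frac{xw_1^4}{N^2}\Big)-2(w_1-\alpha w)\geq-\frac{2w_1}{N}(N-E),\\
d(z,w_2)-\beta d(z,w)&=\alpha\Big(\frac1z+\frac{zw_2^4}{N^2}\Big)-2(w_2-\beta w)\geq-\frac{2w_2}{N}(N-E),\\
\beta d(y,w_1)+\alpha d(y,w_2)&=\frac1y+yN^2-2E\geq2(N-E).
\end{align*}
Multiply the three lines by $\beta a$, $\alpha b$ and $c$, respectively, and add them:
\[
\beta H_{a,c}(x,y)+\alpha H_{c,b}(y,z)-\alpha\beta\big[a\,d(x,w)+b\,d(z,w)\big]
\geq2(N-E)\Big(c-\frac{\beta aw_1+\alpha bw_2}{N}\Big).
\]
The right-hand side is non-negative, since $\beta aw_1+\alpha bw_2\leq\mean_2(a,b)N=cN$ by the Cauchy-Schwarz inequality. By \eqref{eq:Hmin}, the square bracket is at least $H_{a,b}(x,z)$. Division by $\alpha\beta$ gives \eqref{eq:star}.
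\end{proof}

\begin{proof}[Proof of Theorem \ref{th:separable}]
Write $\varphi:=f''$ and $g:=\varphi^{-1/3}$. The two forms of (ii) agree because $9g''=\varphi^{-7/3}(4\varphi'^2-3\varphi\varphi'')$. If (iii) holds, then $\Phi$ is a sum of triangular generators, and (iv) follows from Theorem \ref{th:union}. Clearly (iv) implies (i).

\textit{(ii) implies (iii).} I use the classical method of counting the sign changes of a Peano kernel. Fix $x,y,z,a,b,\alpha$, and let $\Lambda(f)$ be the right-hand side of \eqref{eq:star} minus the left-hand side. Then $\Lambda(f)=\sum_{j=1}^6c_jf(t_j)$, with nodes and coefficients independent of $f$. The nodes $x$, $y$, $z$ and $(ax+bz)/(a+b)$ have the positive coefficients
\[
\frac a\alpha-a,\qquad\frac c\alpha+\frac c\beta,\qquad\frac b\beta-b,\qquad a+b.
\]
The only negative coefficients belong to the nodes $(ax+cy)/(a+c)$ and $(cy+bz)/(c+b)$. Call these $m_-\leq m_+$, in increasing order. Since $\Lambda$ vanishes on affine functions, Taylor's formula gives
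\[
\Lambda(f)=\int_I\varphi(t)k(t)\,dt,\qquad k(t):=\sum_jc_j(t_j-t)_+ ,
\]
and $k$ vanishes outside the convex hull of the nodes.

The function $k$ is convex on each of the intervals $(-\infty,m_-]$, $[m_-,m_+]$ and $[m_+,+\infty)$. It vanishes near $\pm\infty$, so it is non-negative on the first and on the third. Hence $\{k<0\}$ is either empty or an interval $(u,v)\subset[m_-,m_+]$. In the first case $\Lambda(f)\geq0$.

In the second case, let $\ell$ be the affine function that agrees with $g$ at $u$ and $v$. By concavity, $0<\ell\leq g$ on $[u,v]$ and $\ell\geq g>0$ on the rest of $I$. Therefore $(\varphi-\ell^{-3})k\geq0$ on $I$, and
\[
\Lambda(f)\geq\Lambda(f_0)\qquad\text{whenever }f_0''=\ell^{-3}.
\]
If $\ell$ is constant, $f_0$ is quadratic. Otherwise we can take $f_0=1/(2\ell'^2\ell)$, a positive multiple of the reciprocal generator composed with $\ell$. By Example \ref{ex:quadratic} or Lemma \ref{lem:reciprocal}, $\Lambda(f_0)\geq0$.

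\textit{(i) implies (ii).} Consider an interval of length $h$ with midpoint $m$. For $|s|\leq1$, the height of the chord of $f$ above the graph at $m+sh/2$ is
\[
(1-s^2)\frac{\varphi h^2}{8}+(s-s^3)\frac{\varphi'h^3}{48}+(1-s^4)\frac{\varphi''h^4}{384}+o(h^4).
\]
Here the derivatives are evaluated at $m$, and the error is uniform in $s$ and locally uniform in $m$. The polynomial part is maximal at $s=\varphi'h/(12\varphi)+O(h^2)$, so
\begin{equation}\label{eq:expansion}
C_f\Big(m-\frac h2,m+\frac h2\Big)=\frac{\varphi h^2}{8}+\Big(\frac{\varphi''}{384}+\frac{\varphi'^2}{1152\,\varphi}\Big)h^4+o(h^4).
\end{equation}
Thus $\delta:=\sqrt{8C_f}$ takes the value $\sqrt\varphi\,(h+\omega h^3)+o(h^3)$ on this pair, where $\omega:=\varphi''/(96\varphi)+\varphi'^2/(288\varphi^2)$. Applying this to three equally spaced points, with derivatives now evaluated at $x$, we get
\begin{align*}
\delta(x-h,x)+\delta(x,x+h)-\delta(x-h,x+h)&=\Big(\frac{(\sqrt\varphi)''}{4}-6\omega\sqrt\varphi\Big)h^3+o(h^3)\\
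&=\frac{3\varphi\varphi''-4\varphi'^2}{48\,\varphi^{3/2}}\,h^3+o(h^3).
\end{align*}
By (i) the left-hand side is non-negative, and (ii) follows.
\end{proof}

For $f=U_p$ we have $(f'')^{-1/3}=s^{(2-p)/3}$, which is concave exactly when $-1\leq p\leq2$. This range includes the Itakura-Saito divergence, $p=0$. The case $p=1$, extended to the boundary by continuity, answers the question left open in \cite{AEVW}.

\begin{corollary}
On every finite alphabet the square root of the minmax divergence \eqref{eq:minmax} is a metric, and the Shannon capacity satisfies \eqref{eq:intro-union}.
\end{corollary}

\begin{remark}
Let $f$ be the cumulant function of a one-parameter natural exponential family with variance function $V$. Then $f''=V$, $f'''=VV'$ and $f''''=V(V'^2+VV'')$, so (ii) reads $3VV''\geq V'^2$. By Example \ref{ex:chernoff}, this decides whether the square root of the Chernoff information is a metric on products of members of the family. It is a metric for the gamma and inverse Gaussian families with fixed shape, and it is not for the Poisson and Bernoulli families.
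\end{remark}

\section{Capacities of quantum channels}

A state is a positive semidefinite operator of trace one. For $\Phi(\rho)=\Tr U_1(\rho)$, the Jensen gap of an ensemble of states is the Holevo quantity
\begin{equation}\label{eq:holevo}
\sum_i\pi_iD(\rho_i\|\bar\rho),\qquad D(\rho\|\sigma):=\Tr\rho(\ln\rho-\ln\sigma).
\end{equation}
From now on $C(\cA)$ denotes the corresponding capacity. It is the classical capacity of the classical-quantum channel with output states $\cA$ \cite{Holevo}, \cite{SW}, and it is the Shannon capacity when these states commute. The generator is strictly convex, as is $\Tr f$ for every strictly convex $f$ \cite{Carlen}. The expression \eqref{eq:holevo} also defines $C(\cA)$ for states on a separable Hilbert space and for probability measures on an arbitrary measurable space.

For an order $\gamma>0$, $\gamma\neq1$, the \textit{R\'enyi capacity} is
\begin{equation}
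C_\gamma(\cA):=\sup_{(\pi_i,\rho_i)}\ \frac{\gamma}{\gamma-1}\ln\Tr\Big(\sum_i\pi_i\rho_i^{\gamma}\Big)^{\frac1\gamma},
\end{equation}
where the supremum is over ensembles in $\cA$. For commuting states this is the capacity built on Sibson's information radius \cite{Sibson}. I also use the normalized version
\begin{equation}\label{eq:normalized}
\widehat C_\gamma(\cA):=\frac{e^{(1-p)C_\gamma(\cA)}-1}{1-p},\qquad p=\frac1\gamma,
\end{equation}
which is an increasing function of $C_\gamma(\cA)$.

Finally, let $\cN$ be a quantum channel with output system $B$. By \cite{BSST}, its \textit{entanglement-assisted capacity} is
\begin{equation}
C_E(\cN)=\sup_{\omega}I(R;B)_{(\mathrm{id}\otimes\cN)(\omega)},
\end{equation}
where $I$ is the quantum mutual information and $\omega$ ranges over the joint states of the input and of any finite-dimensional reference system $R$. Given channels $\cN_1,\cN_2$ with the same output system, their \textit{union} acts on the direct sum of the two input spaces by
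\begin{equation}
(\cN_1\boxplus\cN_2)(\omega):=\cN_1(\Pi_1\omega\Pi_1)+\cN_2(\Pi_2\omega\Pi_2),
\end{equation}
where $\Pi_1,\Pi_2$ are the projections onto the summands. The sender chooses which channel to use, and the receiver is not told the choice.

\section{Triangle inequality in the quantum case}

I first show which exponents and orders have to be excluded. Binary alphabets are enough for this.

Let $P_h=(\frac12+h,\frac12-h)$. By \eqref{eq:expansion}, applied to $f(s)=s\ln s+(1-s)\ln(1-s)$,
\[
C(P_{-h},P_h)\sim2h^2,\qquad C(P_{-h},P_0)=C(P_0,P_h)\sim\frac{h^2}{2}\qquad(h\to0).
\]
If $C^r$ satisfies the triangle inequality, then $4^r\leq2$. Hence $r\leq\frac12$.

Next let $\gamma<\frac12$, so that $p=1/\gamma>2$. On pairs, both $C_\gamma$ and $\widehat C_\gamma$ are smooth functions, with negative derivative and vanishing at $1$, of
\[
\Theta(\rho,\sigma):=\min_{0\leq\lambda\leq1}\Tr\big(\lambda\rho^\gamma+(1-\lambda)\sigma^\gamma\big)^p .
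\]
Take $P=(1,0)$, $Q=(1-\varepsilon,\varepsilon)$ and $R=(0,1)$. Then $\Theta(P,R)=2^{1-p}$ and $\Theta(P,Q)\geq1-\varepsilon$. For the pair $(Q,R)$ the trace equals $\lambda^p(1-\varepsilon)+(1-\lambda+\lambda\varepsilon^\gamma)^p$. If $\lambda\leq\frac14$, this is at least $(3/4)^p>2^{1-p}$. If $\lambda\geq\frac14$, convexity of $s^p$ shows that it is at least $2^{1-p}\big(1+(\varepsilon^\gamma-\varepsilon)/4\big)^p$. So $\Theta(Q,R)\geq2^{1-p}+\kappa\varepsilon^\gamma$ for some $\kappa>0$ and all small $\varepsilon$. Consequently
\[
\sqrt{C_\gamma(P,R)}-\sqrt{C_\gamma(Q,R)}\geq\kappa'\varepsilon^\gamma,\qquad\sqrt{C_\gamma(P,Q)}=O(\sqrt\varepsilon),
\]
with $\kappa'>0$. The triangle inequality fails for small $\varepsilon$, and the same happens for $\widehat C_\gamma$.

I now turn to the positive results.

\begin{theorem}\label{th:main}
\begin{enumerate}
\item[(a)] If $\cA,\cB$ are sets of states with $\conv\cA\cap\conv\cB\neq\emptyset$, then
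\begin{equation}
\sqrt{C(\cA\cup\cB)}\leq\sqrt{C(\cA)}+\sqrt{C(\cB)}.
\end{equation}
In particular $\sqrt{C(\rho,\sigma)}$ is a metric on states. Both statements also hold on separable Hilbert spaces, and for probability measures on any measurable space.
\item[(b)] If the quantum channels $\cN_1,\cN_2$ have an output state in common, then
\begin{equation}
\sqrt{C_E(\cN_1\boxplus\cN_2)}\leq\sqrt{C_E(\cN_1)}+\sqrt{C_E(\cN_2)}.
\end{equation}
\item[(c)] If $\cA\cap\cB\neq\emptyset$, the inequality in (a) holds for $\widehat C_\gamma$ when $\gamma\geq\frac12$, $\gamma\neq1$, and for $C_\gamma$ when $\gamma>1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first three steps prove that $\Tr U_p$ is triangular for $0\leq p\leq2$. The remaining steps deduce the three statements.

\medskip
\textbf{Step 1.} \textit{An identity for the log-determinant.}

On positive definite $n\times n$ matrices, the Bregman divergence of $-\ln\det$ is
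\[
L(X,S):=\Tr XS^{-1}-\ln\det X+\ln\det S-n\geq0 .
\]

\begin{lemma}\label{lem:fourpoint}
Let $X,Y,S,T$ be positive definite and let $M:=\alpha S+\beta T$. Then
\begin{equation}\label{eq:fourpoint}
\alpha L(X,M)\leq L(X,S)+\beta L(Y,S)+\alpha L(Y,T).
\end{equation}
\end{lemma}
\begin{proof}
Since $M-\alpha S$ is positive definite, so is $S^{-1}-\alpha M^{-1}$. We can therefore define positive definite matrices $V,W$ by
\[
V^{-1}:=\frac{S^{-1}-\alpha M^{-1}}{\beta}=S^{-1}TM^{-1},\qquad
W^{-1}:=\beta S^{-1}+\alpha T^{-1}=S^{-1}MT^{-1}.
\]
I claim that
\begin{equation}
\alpha L(X,M)+\beta L(X,V)+L(Y,W)=L(X,S)+\beta L(Y,S)+\alpha L(Y,T).
\end{equation}
The trace terms agree by the definitions of $V$ and $W$. Each side contains $-\ln\det X-\ln\det Y-2n$. Write $s,t,m$ for the log-determinants of $S,T,M$. Those of $V$ and $W$ are $s+m-t$ and $s+t-m$, so the remaining terms on the left add up to
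\[
\alpha m+\beta(s+m-t)+(s+t-m)=(1+\beta)s+\alpha t,
\]
as on the right. Dropping $\beta L(X,V)+L(Y,W)\geq0$ gives \eqref{eq:fourpoint}.
\end{proof}

\medskip
\textbf{Step 2.} \textit{The generator $-\ln\det$ is triangular.}

Let $c=\mean_2(a,b)$. Let $S$ and $T$ be the minimizers in \eqref{eq:Hmin} for $H_{a,c}(X,Y)$ and $H_{c,b}(Y,Z)$, and put $M=\alpha S+\beta T$. Exchanging $(S,\alpha)$ with $(T,\beta)$ in Lemma \ref{lem:fourpoint} gives
\[
\beta L(Z,M)\leq L(Z,T)+\beta L(Y,S)+\alpha L(Y,T).
\]
Multiply this by $b/\beta$, multiply \eqref{eq:fourpoint} by $a/\alpha$, and add. With $c_1:=\mean_1(a,b)=\alpha\beta(a/\alpha+b/\beta)$, the result is
\[
aL(X,M)+bL(Z,M)\leq\frac{aL(X,S)+c_1L(Y,S)}{\alpha}+\frac{c_1L(Y,T)+bL(Z,T)}{\beta}.
\]
The left-hand side is at least $H_{a,b}(X,Z)$. Since $c_1\leq c$, the right-hand side is at most $H_{a,c}(X,Y)/\alpha+H_{c,b}(Y,Z)/\beta$. This proves \eqref{eq:star}, and with it the case $p=0$.

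\medskip
\textbf{Step 3.} \textit{The generators $\Tr U_p$ for $0<p\leq2$.}

The case $p=2$ is Example \ref{ex:quadratic} for the Hilbert-Schmidt norm. For $0<p<2$ the substitution $t=su$ shows that
\[
s^{p-2}=k_p\int_0^\infty\frac{t^{p-1}}{(s+t)^2}\,dt,\qquad
\frac1{k_p}:=\int_0^\infty\frac{u^{p-1}}{(1+u)^2}\,du<+\infty .
\]
Integrating twice from $s=1$, by Tonelli's theorem we obtain
\begin{equation}\label{eq:shift}
U_p(s)=k_p\int_0^\infty\Big[\frac{s-1}{1+t}-\ln\frac{s+t}{1+t}\Big]t^{p-1}\,dt .
\end{equation}
Sum \eqref{eq:shift} over the eigenvalues of a positive definite $X$. This expresses $\Tr U_p(X)$ as a convergent integral, against a positive measure, of generators of the form $-\ln\det(X+t\mathbf{1})$ plus an affine function. Each of them is triangular by Step 2, hence so is $\Tr U_p$. By continuity it is triangular on positive semidefinite matrices as well.

\medskip
\textbf{Step 4.} \textit{Proof of (a).}

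In finite dimension, apply Theorem \ref{th:union} to $\Tr U_1$.

In the other two settings, the quantity \eqref{eq:holevo} of a finite ensemble is the limit of the same quantity for its images under suitable channels with finite-dimensional output. For probability measures one uses finer and finer finite partitions, since relative entropy is the supremum of its values on finite partitions \cite{Pinsker}. On a separable Hilbert space with orthonormal basis $(v_j)$ one uses
\[
\rho\mapsto\Pi_n\rho\Pi_n+\Tr\big((\mathbf{1}-\Pi_n)\rho\big)\,|v_{n+1}\rangle\langle v_{n+1}|,
\]
where $\Pi_n$ projects onto the span of $v_1,\dots,v_n$. These images converge to $\rho$ in trace norm, and relative entropy is lower semicontinuous and monotone under channels \cite{OP}.

Each of these channels is affine, so the images of $\cA$ and $\cB$ still have intersecting convex hulls. By monotonicity their capacities are at most $C(\cA)$ and $C(\cB)$. The finite-dimensional case now bounds \eqref{eq:holevo} by $(\sqrt{C(\cA)}+\sqrt{C(\cB)})^2$ for every ensemble in $\cA\cup\cB$. The metric property follows as in Theorem \ref{th:union}.

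\medskip
\textbf{Step 5.} \textit{Proof of (b).}

Let $H$ be the function associated with $\Tr U_1$. Suppose that a classical bit $F$ selects one of two states $\eta_1,\eta_2$ of $RB$, with probabilities $\lambda_1,\lambda_2>0$. The chain rule for mutual information gives
\begin{equation}\label{eq:flag}
I(RF;B)=H_{\lambda_1,\lambda_2}\big(\Tr_R\eta_1,\Tr_R\eta_2\big)+\lambda_1I(R;B)_{\eta_1}+\lambda_2I(R;B)_{\eta_2}.
\end{equation}

Every joint output of $\cN_1\boxplus\cN_2$ has the form $a\eta_1+b\eta_2$, where $a+b=1$ and $\eta_j=(\mathrm{id}\otimes\cN_j)(\omega_j)$ for some states $\omega_j$. We may assume $a,b>0$. Let $x,z$ be the $B$-marginals of $\eta_1,\eta_2$, and let $e,e'$ be their mutual informations. Discarding $F$ cannot increase mutual information, so by \eqref{eq:flag}
\[
I(R;B)_{a\eta_1+b\eta_2}\leq H_{a,b}(x,z)+ae+be'.
\]

Let $y=\cN_1(\xi_1)=\cN_2(\xi_2)$ be a common output and let $c>0$. Feed $\cN_1$ with $\omega_1$ with probability $a/(a+c)$, and otherwise with the product of $\xi_1$ and any state of $R$. Record the choice in $F$ and take $RF$ as the reference system. By \eqref{eq:flag},
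\[
H_{a,c}(x,y)+ae\leq(a+c)\,C_E(\cN_1).
\]
In the same way $H_{c,b}(y,z)+be'\leq(c+b)\,C_E(\cN_2)$. Lemma \ref{lem:transfer} completes the proof of (b).

\medskip
\textbf{Step 6.} \textit{Proof of (c).}

Put $p=1/\gamma\in(0,2]$ and $\Phi=\Tr U_p$. Since $\Tr(\rho_i^\gamma)^p=1$, the Jensen gap of the ensemble $(\pi_i,\rho_i^\gamma)$ is
\[
\frac{1-\Tr\big(\sum_i\pi_i\rho_i^\gamma\big)^p}{p(p-1)} .
\]
Comparison with \eqref{eq:normalized} shows that
\[
\widehat C_\gamma(\cA)=p\,C_\Phi\big(\{\rho^\gamma:\rho\in\cA\}\big).
\]
The images of $\cA$ and $\cB$ under $\rho\mapsto\rho^\gamma$ intersect, so Step 3 and Theorem \ref{th:union} give the claim for $\widehat C_\gamma$.

If $\gamma>1$, then $p<1$ and $\sqrt{C_\gamma}=\psi\big(\widehat C_\gamma^{1/2}\big)$ with
\[
\psi(u):=\sqrt{\frac{\ln\big(1+(1-p)u^2\big)}{1-p}}.
\]
The function $\psi$ is increasing and $\psi(u)/u$ is decreasing. Hence $\psi$ is subadditive, and the inequality passes to $C_\gamma$.
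\end{proof}

\begin{remark}
By Step 2 and Example \ref{ex:chernoff}, the square root of the Chernoff information is a metric on the non-degenerate centred Gaussian laws on $\mathbb{R}^n$, for every $n$.
\end{remark}

\begin{remark}
For $a=b$ one has $c=a$, and by \eqref{eq:split} the inequality \eqref{eq:star} is the triangle inequality for $\sqrt{H_{1,1}}$. Steps 1--3 therefore contain the theorems of Sra \cite{Sra1} and Virosztek \cite{Vir} as the case of equal masses.
\end{remark}

\begin{remark}
The condition $\gamma\geq\frac12$ for $\widehat C_\gamma$ is sharp, by the example at the start of this section. I do not know for which $\gamma\in(\frac12,1)$ the normalization \eqref{eq:normalized} can be dropped. For quantum channels, part (a) applies to the Holevo capacity, that is, to the capacity of the set of output states. I make no claim about its regularization.
\end{remark}

\end{document}
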